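\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\begin{document}

\parindent = 0pt \parskip = 10pt
\newcommand{\la}{\lambda} \newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}} \newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{{\cal E}} \newcommand{\cH}{{\cal H}} \newcommand{\cP}{{\cal P}}
\newcommand{\Real}{\mathop{\rm Re}} \newcommand{\arccosh}{\mathop{\rm arccosh}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmdef}[thm]{Theorem and Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{pre-note}[thm]{Note}
\newenvironment{note}{\begin{pre-note}\rm}{\end{pre-note}}
\newenvironment{proof}[1][Proof]{{\bf #1.}\ }{$\;\bullet$}
\numberwithin{equation}{section}

\begin{titlepage}
\begin{center}
{\bf\large The size of the small eigenvalues of Weil's quadratic form}

\vskip 1cm
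Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1cm

{\bf Abstract:} Connes and Kastoris bounded the lowest eigenvalue of Weil's
quadratic form on $[\la^{-1},\la]$ by a prolate defect times $(\log\la)^3$. Under
the Riemann Hypothesis we replace this factor by $(\log\la)^\eps$, for every
eigenvalue of fixed index. Assuming also the Gonek--Hejhal bound for
$\sum|\zeta'(\rho)|^{-2}$, we prove the matching lower bound conjectured by
Andrews, Connes and La Gatta, and we find an asymptotic formula for the error
with which the ground state reproduces each zero of the zeta function.
\end{titlepage}

\setcounter{page}{2}
\tableofcontents

\section{Introduction}

Weil's criterion turns the Riemann Hypothesis into the positivity of a quadratic
form. Connes and Consani \cite{CC} discovered numerically that, for test
functions supported in $[\la^{-1},\la]$, this positivity holds by an extremely
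narrow margin. With Moscovici \cite{CCM} they then found that the zeros of the
minimizer reproduce those of the zeta function with a comparable precision. We
address here the problem of finding the actual size of the margin, and of the
error on the zeros.

Let $\cP_\la$ be the Paley--Wiener space of the functions
$F(z)=\int_{1/\la}^\la f(u)u^{iz}\,du/u$ with $f$ square integrable, normed by
$\|F\|^2={1\over2\pi}\int_\RR|F(t)|^2dt$. Weil's form is
\begin{multline}\label{weil}
Q(F)={1\over2\pi}\int_\RR|F(t)|^2\Big(\Real{\Gamma'\over\Gamma}
\big({\textstyle{1\over4}+{it\over2}}\big)-\log\pi
-2\sum_{n\le\la^2}{\Lambda(n)\over\sqrt n}\cos(t\log n)\Big)dt\\
+2\Real F(i/2)\overline{F(-i/2)},
\end{multline}
on the domain where $\int|F(t)|^2\log(2+|t|)\,dt<\infty$. It is bounded below,
its spectrum is discrete, and it splits into an even and an odd part
\cite{CCM}. We write $\mu_0\le\mu_2\le\dots$ for the even eigenvalues and
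$\mu_1\le\mu_3\le\dots$ for the odd ones. Under the Riemann Hypothesis the
explicit formula, extended by continuity to the whole domain, reads
$$Q(F)=\sum_\gamma|F(\gamma)|^2,$$
the sum being over the zeros $\rho={1\over2}+i\gamma$ with their multiplicities.

The natural scale is given by the \emph{prolate defects} $\delta_n(\la)$. These
are defined by the condition that $(1-\delta_n)^2$, $n\ge0$, are the successive
eigenvalues of the kernel $\sin(2\pi\la^2(x-y))/\pi(x-y)$ on $[-1,1]$. We only
need to know from Fuchs \cite{Fuc} that, for fixed $n$,
$$\delta_n(\la)\asymp\la^{2n+1}e^{-4\pi\la^2}.$$
The best upper bound known so far is unconditional:

\begin{thm}[Connes and Kastoris \cite{CK}; see \cite{ACL} for $k\ge1$]
For each $k$ and large $\la$ one has
$\mu_k(\la)\le C_k\,\delta_{2k+4}(\la)(\log\la)^3$.
\end{thm}

Andrews, Connes and La Gatta \cite{ACL} put forward the hypothesis that the even
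eigenvalues lie between constant multiples of $\delta_{2k+4}$ and of
$\delta_{2k+4}\log\la$. In their computations, which cover $5\le\la^2\le300$, the
ratio $\mu_0/(\delta_4\log\la)$ stays between $4.9$ and $8.8$. Our main result
gives the upper half of their hypothesis for each fixed index, and shows that
this ratio nevertheless tends to $0$:

\begin{thm}\label{upper}
Assume the Riemann Hypothesis. For each $k\ge0$ and $\eps>0$ we have, as
$\la\to\infty$:
$$\mu_k(\la)\ll\delta_{2k+4}(\la)\,(\log\la)^\eps.$$
\end{thm}

The resulting upper bound for $\min(\mu_0,\mu_1)$ is unconditional, since a zero
off the line would make this number negative for large $\la$. Formal proofs of
the Riemann Hypothesis have been announced in recent weeks (see the account in
\cite{Tor}). We have not examined them, and we keep it as an assumption
throughout.

The lower half of the hypothesis is of a different nature: it forces all zeros
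to be simple. We prove it only conditionally. For $0\le\theta<2$ let
$({\rm H}_\theta)$ be the statement that the Riemann Hypothesis holds, that the
zeros are simple, and that
$$\sum_{0<\gamma\le T}{1\over|\zeta'(\rho)|^2}\ll T^{1+\theta}.$$
Gonek \cite{Gon} and Hejhal \cite{Hej} conjectured $({\rm H}_0)$, and the weak
Mertens hypothesis implies $({\rm H}_1)$ (\cite{Tit}, \S14.29).

\begin{thm}\label{lower}
Under $({\rm H}_\theta)$ we have $\mu_k(\la)\gg\la^{-2\theta}\delta_{2k+4}(\la)$
for each $k$. If on the other hand the Riemann Hypothesis holds and some zero is
multiple, then $\mu_k(\la)\ll\la^{-8}\delta_{2k+4}(\la)(\log\la)^\eps$.
\end{thm}

So $({\rm H}_0)$ determines the eigenvalues down to the exponent of the
logarithm:
$$\mu_k(\la)=\la^{4k+9}\,e^{-4\pi\la^2}\,(\log\la)^{o(1)}.$$
We claim no uniformity in $k$.

The computations of Groskin \cite{Gro} and of \cite{ACL} also show an error on
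the zeros which follows $\mu_0$, and the problem of proving an accuracy of order
$\delta_4^{1/2}$, or even $\delta_4$, is raised in \S8.8 of \cite{ACL}. (For a
different family of operators attached to $Q$, convergence to the zeros is due
to Suzuki \cite{Suz}.) Let $\Xi(z)=\xi({1\over2}+iz)$ be Riemann's function.

\begin{thm}\label{zeros}
Assume $({\rm H}_\theta)$ for some $\theta<2$, and fix an ordinate $\gamma>0$. For
large $\la$ the eigenfunction belonging to $\mu_0$ has exactly one zero
$\gamma(\la)$ in a small fixed disc about $\gamma$, and
$$\lim_{\la\to\infty}{\gamma(\la)-\gamma\over\mu_0(\la)}
={1\over2\pi\,\Xi'(\gamma)^2}\int_\RR{\Xi(t)^2\over\gamma-t}\,dt\;>\;0.$$
\end{thm}

No prolate function enters the proofs. Our test functions are obtained by
dividing $\Xi$ by a product over a thin set of its own zeros, chosen where
$|\zeta'(\rho)|$ is unusually small. Implied constants may depend on all fixed
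parameters, but not on $\la$ or $T$ unless a subscript says so.

\section{A model problem for polynomials}

Both bounds can be seen at work in finite dimension. Let $\Pi$ be a polynomial of
degree $N$ with simple real roots $\gamma$ and with $\Pi(0)=1$. For $1\le r\le N$
let $E$ be the minimum of $\sum_\gamma|F(\gamma)|^2$ over the polynomials $F$ of
degree at most $N-r$ with $F(0)=1$.

\begin{prop}
Let $K$ be a divisor of $\Pi$ of degree $r$ and let $K_0$ be any polynomial of
degree less than $r$, with $K(0)=K_0(0)=1$. Then
$$\Big(\sum_\gamma\Big|{K_0(\gamma)\over\gamma\,\Pi'(\gamma)}\Big|^2\Big)^{-1}
\le E\le\sum_{K(\gamma)=0}\Big|{\Pi'(\gamma)\over K'(\gamma)}\Big|^2 .$$
\end{prop}

\begin{proof}
For the upper bound take $F=\Pi/K$. For the lower bound expand $FK_0/\Pi$ in
partial fractions, evaluate at $0$, and use the Cauchy--Schwarz inequality.
\end{proof}

When $\Pi$ is replaced by $\Xi$, the divisor $K$ will use a bounded number of
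zeros per unit length, at heights comparable with $\la^2$. About $\log\la$ zeros
are available per unit length. This freedom of choice is what removes the
logarithm.

\section{A potential and its discretization}

We set once and for all
$$Y=4\pi\la^2,\qquad\hbox{so that}\qquad\delta_{2k+4}\asymp Y^{2k+9/2}e^{-Y},$$
and we write $z=t+iy$. On the plane slit along $y=0$, $|t|\ge Y$, let
$$U(z)=-{1\over2}\Real\Big(z\arcsin{z\over Y}+\sqrt{Y^2-z^2}\Big),$$
with the principal branches. It extends continuously to the slits. On the real
line
\begin{equation}\label{Ureal}
U(t)=-{\pi\over4}|t|-V(t),\qquad 0\le V(t)\le{1\over2}\max(Y-|t|,0),
\end{equation}
where $V(t)={1\over2}\big(\sqrt{Y^2-t^2}-|t|\arccos(|t|/Y)\big)$ for $|t|\le Y$.
Indeed $V$ is convex on $[0,Y]$ and decreases there from $Y/2$ to $0$. Note also
that $|V'|\le\pi/4$ and $V(Y/2)\gg Y$. The gradient of $U$ has length
${1\over2}|\arcsin(z/Y)|$, so
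\begin{equation}\label{Ushift}
U(t+iy)=U(t)+O(\log(2+|t|))\qquad(|y|\le2).
\end{equation}

Stirling's formula gives $|\Xi(z)|\ll(1+|t|)^3e^{-\pi|t|/4}$ for $|y|\le2$, and
for $|t|\ge1$
\begin{equation}\label{Xireal}
|\Xi(t)|\asymp|t|^{7/4}e^{-\pi|t|/4}|\zeta({\textstyle{1\over2}}+it)|,\qquad
|\Xi'(\gamma)|\asymp|\gamma|^{7/4}e^{-\pi|\gamma|/4}|\zeta'(\rho)|.
\end{equation}
With $w=|y|-it$ one has
$U(z)+|y|\log\la=\Real\big({w\over2}\log{w\over2\pi e}\big)+O_\la(1)$. This is the
reason for our choice of $Y$, since Stirling's formula now also yields
\begin{equation}\label{Xitype}
\begin{aligned}
|\Xi(z)|&\ll_\la(1+|z|)^3\,e^{U(z)}\la^{|y|}&&\hbox{for all $z$,}\\
|\Xi(z)|&\asymp_\la|z|^{7/4}\,e^{U(z)}\la^{|y|}&&\hbox{for $|y|\ge2$.}
\end{aligned}
\end{equation}

Fix $A\ge0$ and consider on $[Y,\infty)$ the density
$$m(t)={1\over2\pi}\arccosh{t\over Y}+{A\over Y}\,{\bf1}_{[2Y,3Y]}(t).$$
Cauchy's formula in the slit plane shows that
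$\arcsin(z/Y)={2z\over\pi}\int_Y^\infty{\arccosh(t/Y)\over t^2-z^2}\,dt$. Integrating
with respect to $z$ and adding the contribution of the second term of $m$, we get
\begin{equation}\label{pot}
\int_Y^\infty\log\Big|1-{z^2\over t^2}\Big|\,m(t)\,dt
=U(z)+{Y\over2}+2A\log\Big(1+{|z|\over Y}\Big)+O(1).
\end{equation}

We cut $[Y,\infty)$ into consecutive intervals $I_1,I_2,\dots$ of mass $1$ for
$m$. Let $\Delta_n$ be the length of $I_n$ and $\tau_n$ its barycentre. From the
formula for $m$ one finds, for large $Y$,
\begin{equation}\label{sizes}
\begin{aligned}
\Delta_n&\asymp(Y/n)^{1/3},&\tau_n-Y&\asymp Y^{1/3}n^{2/3}&&(n\le Y),\\
\Delta_n&\asymp1/\log(2n/Y),&\tau_n&\asymp n/\log(2n/Y)&&(n\ge Y),
\end{aligned}
\end{equation}
and $m\ll1/\Delta_n$ on $I_n$. In particular $\tau_n$ is at distance $\gg\Delta_n$
from both ends of $I_n$.

\begin{defi}
A sequence of nodes $(x_n)_{n\ge1}$ is admissible if $x_n=\tau_n+D_n-D_{n-1}$,
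where the real numbers $D_n$ satisfy $|D_n|\le c_1\Delta_n$ and vanish for $n=0$
and for all large $n$. Here $c_1>0$ is a constant so small that $x_n$ lies in
$I_n$, at distance $\gg\Delta_n$ from its ends. To such a sequence we attach the
even entire function
$$K(z)=e^{-Y/2}\prod_{n\ge1}\Big(1-{z^2\over x_n^2}\Big).$$
\end{defi}

Concentrating unit masses at their barycentres is a classical device (see for
instance \cite{LS}). The next lemma says that it tolerates displacements whose
partial sums stay small.

\begin{lem}\label{atom}
Let $\Real z\ge0$. Define $j$ by $\Real z\in I_j$, with $j=1$ if $\Real z<Y$. Then,
uniformly in $Y$ and in the admissible sequence,
$$|K(z)|\asymp e^{U(z)}\Big(1+{|z|\over Y}\Big)^{2A}
\min\Big(1,{|z-x_j|\over\Delta_j}\Big).$$
In particular $|K'(x_n)|\asymp e^{-\pi x_n/4}(x_n/Y)^{2A}/\Delta_n$.
\end{lem}

\begin{proof}
Put $E_n(z)=\log|z-x_n|-\int_{I_n}\log|z-t|\,m(t)\,dt$ and $E=\sum E_n$. The
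difference between $\log|K(z)|+Y/2$ and the integral (\ref{pot}) is
$E(z)+E(-z)-2E(0)$. So it suffices to show, for every complex $z$, that
$E(z)=\log\min(1,|z-x_j|/\Delta_j)+O(1)$.

As $m\ll1/\Delta_n$ on $I_n$, the integral in $E_n$ is
$\log(\Delta_n+|z-x_n|)+O(1)$. Thus $E_j$ gives the main term and $E_{j\pm1}$ are
bounded. For $|n-j|\ge2$ the distance $d_n$ from $z$ to $I_n$ is at least the
total length of the intervals between $I_j$ and $I_n$. By (\ref{sizes}),
$$d_n\gg\Delta_n\min(n,|n-j|),\qquad\hbox{hence}\qquad
\sum_{|n-j|\ge2}\Delta_n^2/d_n^2\ll1 .$$
Taylor's formula at the barycentre gives
$$E_n(z)=-(D_n-D_{n-1})\Real{1\over z-\tau_n}+O(\Delta_n^2/d_n^2).$$
We sum the first terms by parts on each of the ranges $n\le j-2$ and $n\ge j+2$.
The boundary terms are bounded, and the others are
$O(\Delta_n\Delta_{n+1}/d_nd_{n+1})$, with a bounded sum.
\end{proof}

\section{Zeros where the derivative is small}

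At a typical zero, $|\zeta'(\rho)|$ is expected to be $(\log\gamma)^{1+o(1)}$. We
need much smaller values, and we need them almost everywhere.

\begin{thm}\label{small}
Assume the Riemann Hypothesis and fix $\eps,B>0$. There is a $c>0$ such that every
$t\in[T,2T]$, outside a set of measure $O(T(\log T)^{-B})$, is within
$(\log T)^{-c}$ of the ordinate of a zero with $|\zeta'(\rho)|\le(\log T)^\eps$.
\end{thm}

We use Kistler's multiscale second moment method \cite{Kis}, which was applied to
the maximum of $\zeta$ on short intervals by Najnudel \cite{Naj} and by Arguin,
Belius, Bourgade, Radziwi\l\l\ and Soundararajan \cite{ABBRS}. Minima near the
critical line are studied by Bui, Florea and Heycock \cite{BFH}. We give the whole
argument, because the size of the exceptional set matters to us.

In this section $L=\log T$ and $\ell=\log L$. The symbols $\PP$ and $\EE$ refer to
$t$ uniform in $[T,2T]$. We call \emph{negligible} a quantity which is $O(L^{-C})$
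for every $C$. Two results are quoted. The first is Lemma 3 of Soundararajan
\cite{Sou}: if $\nu\ge1$ is an integer, $X\ge2$, $X^\nu\le T/L$ and
$v=\sum_{p\le X}|a_p|^2/p$, then
\begin{equation}\label{moments}
\EE\Big|\sum_{p\le X}{a_p\over p^{1/2+it}}\Big|^{2\nu}\ll\nu!\,v^\nu,
\quad\hbox{so}\quad
\PP\Big(\Big|\sum_{p\le X}{a_p\over p^{1/2+it}}\Big|\ge W\Big)
\ll\Big({\nu v\over W^2}\Big)^\nu .
\end{equation}
The second is Selberg's formula (\cite{Tit}, \S14.21). Let $4\le x\le u^2$ and
$\sigma_1={1\over2}+{1\over\log x}$. For $n<x^2$ put
$\Lambda_x(n)=\Lambda(n)\min(1,\log(x^2/n)/\log x)$, and let
$R(\sigma)=\sum_{n<x^2}\Lambda_x(n)n^{-\sigma-iu}$. Under the Riemann Hypothesis,
for $\sigma_1\le\sigma\le2$,
\begin{equation}\label{selberg}
{\zeta'\over\zeta}(\sigma+iu)=-R(\sigma)
+O\big(x^{1/2-\sigma}(|R(\sigma_1)|+\log u)\big).
\end{equation}
We take
$$\kappa={\ell\over\sqrt{\log\ell}},\qquad x=T^{1/\kappa},\qquad
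\eta={C_0\over\log x},\qquad b_p={\Lambda_x(p)\over p^{\eta}\log p}\in[0,1],$$
with a large absolute constant $C_0$. Thus $\eta L=C_0\kappa=o(\ell)$, while
$\kappa^{-c\kappa}$ is negligible for each $c>0$.

\begin{lem}\label{near}
Let $|h|\le1$ and $u=t+h$. Outside an event of negligible probability there is a
zero with $|\gamma-u|\le4\eta$ and
$$\log|\zeta'(\rho)|\le\ell+\Real\sum_{p<x^2}{b_p\over p^{1/2+iu}}+O(\kappa).$$
\end{lem}

\begin{proof}
The proper prime powers contribute $O(\log x)=o(L)$ to $R(\sigma)$. For the primes
we use (\ref{moments}) with $\nu=[\kappa/3]$ and $v\ll L^2/\kappa^2$. Outside a
negligible event we thus have $|R(\sigma)|\le L/100$ at the three points
$\sigma_1$, ${1\over2}+\eta$ and ${1\over2}+4\eta$. If $C_0$ is large,
(\ref{selberg}) gives
\begin{equation}\label{logder}
\Big|{\zeta'\over\zeta}({\textstyle{1\over2}}+y+iu)\Big|\le{L\over50}
\qquad(y=\eta,\ 4\eta).
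\end{equation}
Let $w={1\over2}+\eta+iu$. Integrating (\ref{selberg}) we obtain
$$\log|\zeta(w)|=\Real\sum_{n<x^2}{\Lambda_x(n)\over n^w\log n}+O(\kappa).$$
Outside a further negligible event the squares of primes contribute at most
$\kappa$, by (\ref{moments}) in the variable $2t$ with $v\ll1$ and the same $\nu$.
Higher powers contribute $O(1)$. It remains to find a zero near $w$ with
$|\zeta'(\rho)|\le Le^{O(\kappa)}|\zeta(w)|$.

By (\ref{logder}) the sum
$$\Sigma(y)=\sum_\gamma{y\over y^2+(\gamma-u)^2}
={L\over2}+\Real{\zeta'\over\zeta}({\textstyle{1\over2}}+y+iu)+O(1)$$
lies between $0.47L$ and $0.53L$ for $y=\eta$ and for $y=4\eta$. If no ordinate were
within $4\eta$ of $u$, we would have $\Sigma(4\eta)\ge2\Sigma(\eta)$ term by term.
So there is a zero $\rho$ with $|\gamma-u|\le4\eta$. The Hadamard product and the
inequality $\log|1+a|\le\Real a+{1\over2}|a|^2$ give, for $|s-w|\le6\eta$,
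$$\log\Big|{\xi(s)\over\xi(w)}\Big|
\le6\eta\Big|{\xi'\over\xi}(w)\Big|+18\eta\,\Sigma(\eta)\ll\eta L\ll\kappa .$$
The factor $\xi/\zeta$ varies by at most $e^{O(\kappa)}$ in this disc. We conclude
by Cauchy's estimate on the circle of radius $\eta$ about $\rho$.
\end{proof}

We must now find a shift $h$ which makes the sum over primes almost as small as
$-\ell$. Fix a large integer $J$, and a smooth function $\omega$ with values in
$[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $5\le j<J$ put
$$\omega_j(v)=\omega(vL^{-(j-1)/J})\,\omega(L^{j/J}/v),\qquad
S_j(t)=\Real\sum_p{\omega_j(\log p)\over p^{1/2+it}} .$$
These sums involve disjoint sets of primes. Fix also a non-zero function $\phi$ with
values in $[0,1]$ and support in $[-1,0]$, whose Fourier transform is
$O(\exp(-|\alpha|^{1/2}))$. A Gevrey bump function will do. We write
$$\phi_j(h)=\phi\big(S_j(t+h)+\ell/J\big)\qquad(|h|\le1).$$
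We say that $\phi_j(h)$ and $\phi_{j'}(h')$ are \emph{separated} if $j\ne j'$, or if
$j=j'$ and $|h-h'|\ge L^{-(j-2)/J}$.

\begin{lem}\label{gauss}
The following hold up to negligible errors, uniformly in the shifts. The mean of
$\phi_j(h)$ is a number $q_j=L^{-1/J+o(1)}$ independent of $h$. If a product of
boundedly many factors $\phi_j(h)$ is split into groups, and factors from different
groups are always separated, then its mean is the product of the means of the groups.
\end{lem}

\begin{proof}
By Fourier inversion we need the mean of $e^{iS}$, where
$S=\sum_a\alpha_aS_{j_a}(t+h_a)$ has one term for each factor. The region where some
$|\alpha_a|$ exceeds $\ell^3$ contributes negligibly. Elsewhere
$S=\Real\sum a_pp^{-1/2-it}$ with
$$a_p\ll\ell^3,\qquad L^{4/J}\le\log p\le L^{1-1/J},\qquad
v=\sum|a_p|^2/p\ll\ell^7 .$$
Let $\nu=[\ell^8]$. If we keep only the terms of degree less than $2\nu$ in the
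Taylor series of $e^{iS}$, the mean error is $O(v^\nu/\nu!)$ by (\ref{moments}),
which is negligible. The same is true in the model where the $p^{-it}$ are
independent and uniform on the unit circle. The moments of order less than $2\nu$
agree with those of the model up to $O(T^{-1/2})$, since they only involve integers,
and sums of coefficients, of size $T^{o(1)}$. In the model the mean of $e^{iS}$ is a
product of Bessel functions, equal to $\exp(-v/4+O(\sum|a_p|^4/p^2))$. So, up to a
negligible error,
$$\EE\,e^{iS}=\exp\Big(-{1\over2}\sum_{j_a=j_b}\alpha_a\alpha_b\,
C_{j_a}(h_a-h_b)\Big),$$
where $C_j(h)={1\over2}\sum_p\omega_j(\log p)^2\cos(h\log p)/p$.

By the prime number theorem, $C_j(h)$ differs negligibly from
${1\over2}\int\omega_j(v)^2\cos(hv)\,dv/v$ when $|h|\le2$. Hence
$C_j(0)=\ell/2J+O(1)$. Integrating by parts $N$ times bounds the integral by
$O((|h|L^{(j-1)/J})^{-N})$. So the cross terms between separated factors are
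negligible, which gives the factorization. Finally $q_j$ is the mean of
$\phi(\,\cdot+\ell/J)$ for a centred Gaussian law of variance $C_j(0)$, so
$q_j\asymp\ell^{-1/2}e^{-\ell/J}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Fix an integer $g\ge2JB$ and let $N=[L^{1-1/J}]$. For $1\le a\le g$ put
$$\cH_a=\{2aL^{-1/J}+n/L:\ 0\le n<N\},\qquad
Z_a={1\over Nq}\sum_{h\in\cH_a}X(h),$$
where $X(h)=\prod_j\phi_j(h)$ and $q=\prod_jq_j\ge1/L$. Negligible errors stay
negligible after division by a fixed power of $q$, and we omit them. By Lemma
\ref{gauss}, $\EE Z_a=1$, and $\EE X(h)X(h')=q^2$ when $|h-h'|\ge L^{-3/J}$.

For any other pair in $\cH_a$ let $r\in[4,J]$ be the least integer with
$|h-h'|\ge L^{-r/J}$, taking $r=J$ if $h=h'$. The pairs with a given $r$ form a
proportion $O(L^{-(r-2)/J})$ of all pairs. In $X(h')$ we bound by $1$ the factors with
$j\le r+1$, of which there are at most $r-3$. All remaining factors of $X(h)X(h')$
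are separated from each other, so
$$\EE X(h)X(h')\le q^2L^{(r-3)/J+o(1)}.$$
It follows that $\EE(Z_a-1)^2\le L^{-1/J+o(1)}$. Factors coming from different sets
$\cH_a$ are separated. Expanding the product below and applying Lemma \ref{gauss} to
each term, we get
$$\PP(Z_1=\dots=Z_g=0)\le\EE\prod_{a\le g}(Z_a-1)^2\ll L^{-g/2J}\le L^{-B}.$$
Outside this event some $h\in\cH=\bigcup\cH_a$ has $X(h)\ne0$, and then
\begin{equation}\label{down}
\sum_jS_j(t+h)\le-(1-5/J)\,\ell .
\end{equation}

What is left of the sum in Lemma \ref{near} has coefficients
$a_p=b_p-\sum_j\omega_j(\log p)$. We have $|a_p|\le1$, and $b_p=1+o(1)$ for
$\log p\le L^{1-1/J}$. So $\sum|a_p|^2/p\le6\ell/J$ for large $T$. For the primes up to
$T^{1/\ell^2}$ we use (\ref{moments}) with $\nu=\lceil(B+1)\ell\rceil$. If $J$ is large
enough in terms of $\eps$ and $B$, their sum exceeds $\eps\ell/4$ in modulus with
probability $O(e^{-\nu})=O(L^{-B-1})$. The larger primes have $v\ll\log\ell$. Taking
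$\nu=[\kappa/3]$, we see that their sum exceeds $\kappa$ with negligible probability.

We discard these events, and that of Lemma \ref{near}, for each of the at most $L$
points of $\cH$. The total probability lost is $O(L^{-B})$. For the remaining $t$, the
shift in (\ref{down}) provides a zero with $|\gamma-t|\ll L^{-1/J}$ and
$\log|\zeta'(\rho)|\le(5/J+\eps/4+o(1))\,\ell$. This is at most $\eps\ell$ once $J$ and
$T$ are large.
\end{proof}

\section{The functions $F_P$ and the upper bound}

Fix $k$ and $\eps$, and from now on let $L=\log Y$. The constants $A$ and $B$ will be
taken large in terms of $k$. We apply Theorem \ref{small} to dyadic intervals. This
gives a $c\in(0,1]$ and a set $\cE$ of measure $O(YL^{1-B})$, such that each point of
$[Y,2YL]$ outside $\cE$ is within $L^{-c}$ of the ordinate of a zero with
$\zeta'(\rho)\ll L^\eps$.

The nodes are chosen one after the other, each one correcting the displacement of the
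previous one. Given $D_{n-1}$, put $y_n=\tau_n-D_{n-1}$. We call $n$ \emph{good} if
$\tau_n\le YL$ and the interval $[y_n-L^{-c},y_n+L^{-c}]$ is not contained in $\cE$. In
that case we take for $x_n$ the ordinate of such a zero, with $|x_n-y_n|\le2L^{-c}$.
Otherwise $n$ is \emph{bad} and we take $x_n=y_n$. In both cases $D_n=x_n-y_n$.

For $\tau_n\le YL$ we have $\Delta_n\gg1/\log L$. So the sequence is admissible and the
intervals just used are disjoint. Consequently
\begin{equation}\label{fewbad}
\#\{n\hbox{ bad}:\ \tau_n\le YL\}\ll YL^{2-B}.
\end{equation}
We put $x_{-n}=-x_n$, and call $-n$ good or bad together with $n$.

Let $P$ run through a bounded set of polynomials of degree at most $k$ and of the
parity of $k$. We set
$$G_P(z)=P(z)\Big(1-{z^2\over Y^2}\Big){\Xi(z)\over K(z)},\qquad
\beta_n=Y^{k+7/4}\Big({|x_n|\over Y}\Big)^{k+4-2A},$$
and we let $r_n$ be the residue of $G_P$ at $x_n$. The factor $1-z^2/Y^2$ compensates
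for the sparseness of the nodes near $Y$: by (\ref{sizes}),
$(x_n^2/Y^2-1)\Delta_n\ll(x_n/Y)^2$. Thus Lemma \ref{atom} and (\ref{Xireal}) give
\begin{equation}\label{residues}
r_n\ll\beta_n|\zeta({\textstyle{1\over2}}+ix_n)|,\qquad
G_P(x_n)\ll\beta_n|\zeta'({\textstyle{1\over2}}+ix_n)|\quad\hbox{if }\Xi(x_n)=0 .
\end{equation}
Only bad nodes can be poles. We remove these poles by hand.

\begin{thmdef}\label{trial}
The function
$$F_P(z)=G_P(z)-\sum_{n\ {\rm bad}}r_n{\sin(z-x_n)\over(z-x_n)^2}$$
belongs to the domain of $Q$ in $\cP_\la$, depends linearly on $P$, and has the parity
of $k$. As $\la\to\infty$, $e^{-Y/2}F_P$ tends to $P\,\Xi$ in $L^2(\RR)$ and uniformly
on compact subsets of the plane, uniformly in $P$.
\end{thmdef}

\begin{proof}
Surround the nodes by disjoint discs of radii $\asymp\min(1,\Delta_{|n|})$, at most
$1$. Outside these discs the $n$-th term of the series is
$O(|r_n||x_n|^3e^{|y|}(1+|z|)^{-2})$. For large $A$, the whole series is therefore
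\begin{equation}\label{series}
\ll Y^{O(1)}e^{|y|}(1+|z|)^{-2}.
\end{equation}
So $F_P$ is entire, and its linearity and parity are clear. Outside the discs Lemma
\ref{atom} gives $|K(z)|\gg Y^{-1}e^{U(z)}(1+|z|/Y)^{2A}$. With (\ref{Xitype}) we get
$F_P(z)\ll_\la(1+|z|)^{-2}\la^{|y|}$, and the maximum principle extends this bound to
the discs. The Paley--Wiener theorem proves the first assertion.

Using (\ref{Ureal}) and (\ref{Ushift}) in place of (\ref{Xitype}), the same argument
shows that $F_P(t)\ll Y^{O(1)}e^{Y/4}t^{-2}$ for real $|t|\ge Y/2$. For $|t|\le Y/2$,
Lemma \ref{atom} and (\ref{Ureal}) give
$$e^{-Y/2}G_P(t)\ll(1+|t|)^{k+3}e^{-|t|/2}.$$
Lastly $\sum x_n^{-2}\ll1/Y$, so $e^{Y/2}K(z)\to1$ uniformly on compact sets. The
second assertion follows from (\ref{series}) and dominated convergence.
\end{proof}

\begin{thm}\label{energy}
One has $Q(F_P)\ll Y^{2k+9/2}L^{2\eps}$.
\end{thm}

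\begin{proof}
Let $M_n$ be the maximum of $|\zeta({1\over2}+it)|+|\zeta'({1\over2}+it)|$ for
$|t-x_n|\le1$. The function $G_P$ vanishes at every ordinate $\gamma$, except possibly
when $\gamma$ is a node and the zero is simple. By (\ref{residues}),
$$\sum_\gamma|G_P(\gamma)|^2\ll L^{2\eps}\sum_{n\ {\rm good}}\beta_n^2
+\sum_{n\ {\rm bad}}\beta_n^2M_n^2 ,$$
and $\sum\beta_n^2\ll Y^{2k+9/2}$ by (\ref{sizes}).

For every ordinate $\gamma$ we have
$|\zeta({1\over2}+ix_n)|\le M_n\min(1,|\gamma-x_n|)$. Hence
$$F_P(\gamma)-G_P(\gamma)\ll\sum_{n\ {\rm bad}}{\beta_nM_n\over1+(\gamma-x_n)^2}.$$
A unit interval at height $t$ contains $O(\log(2+|t|))$ nodes and ordinates. So the
Cauchy--Schwarz inequality gives
$$\sum_\gamma|F_P(\gamma)-G_P(\gamma)|^2\ll
\sum_{n\ {\rm bad}}\beta_n^2M_n^2\log^2|x_n| ,$$
and it remains to bound this last sum by $O(Y^{2k+9/2})$. By symmetry we may take $n>0$.

The classical fourth moment bounds for $\zeta$, $\zeta'$ and $\zeta''$ on the critical
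line, with Sobolev's inequality, give
$\sum_{T\le x_n\le2T}M_n^4\ll T(\log T)^C$ for an absolute constant $C\ge1$. By
(\ref{fewbad}) and Cauchy--Schwarz, the bad indices with $\tau_n\le YL$ contribute
$$\ll Y^{2k+7/2}L^2\,(YL^{2-B})^{1/2}(YL^{1+C})^{1/2}.$$
This is acceptable if $B\ge C+7$. The other indices contribute, with $T$ running
through the numbers $2^iYL$, $i\ge-1$,
$$\ll Y^{2k+7/2}\sum_T(T/Y)^{2k+8-4A}\,T(\log T)^{C+2}.$$
This is acceptable if $4A\ge2k+C+11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Normalize $P$ by $\|P\,\Xi\|=1$. Then $\|F_P\|^2\sim e^Y$ by \ref{trial}. So the $F_P$
form a space of dimension $[k/2]+1$, on which
$$Q(F)\ll Y^{2k+9/2}e^{-Y}L^{2\eps}\,\|F\|^2 .$$
As $\mu_k$ is the eigenvalue of rank $[k/2]+1$ in its parity class, and $\eps$ is
arbitrary, the min-max principle gives the theorem.
\end{proof}

\begin{note}\label{multiple}
Suppose that $\gamma_0$ is the ordinate of a multiple zero. Then
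$\Xi(z)/(z^2-\gamma_0^2)$ still vanishes at all ordinates, and it may replace $\Xi$ in
the definition of $G_P$. This divides each $\beta_n$ by $Y^2$ and changes nothing else.
The second assertion of Theorem \ref{lower} follows.
\end{note}

\section{The lower bound and completion of the proofs}

We now assume $({\rm H}_\theta)$. Let $K_0$ be the function of Lemma \ref{atom} for
$A=0$ and $x_n=\tau_n$. That lemma and (\ref{Ushift}) give
\begin{equation}\label{Kzero}
K_0(z)\ll e^{U(z)},\qquad|K_0(t\pm2i)|\gg(1+|t|)^{-C}e^{U(t)}.
\end{equation}
Here and below $C$ denotes a constant which may change from line to line. Residue
expansions of the following kind were studied by Burnol \cite{Bur} for the Mellin
transforms of Sonine functions.

\begin{lem}\label{lagrange}
Let $F$ be in the domain of $Q$ and vanish to order at least $k$ at $0$. Then
$${F(z)K_0(z)\over z^k\,\Xi(z)}=\sum_\gamma{c_\gamma\over z-\gamma},\qquad
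c_\gamma={F(\gamma)K_0(\gamma)\over\gamma^k\,\Xi'(\gamma)},$$
and $\sum|c_\gamma/\gamma|\ll W$, where $W=Q(F)^{1/2}\,Y^{\theta/2-k-9/4}$.
\end{lem}

\begin{proof}
By (\ref{Ureal}), (\ref{Xireal}) and (\ref{Kzero}),
$$c_\gamma\ll{|F(\gamma)|\,e^{-V(\gamma)}\over|\gamma|^{k+7/4}\,|\zeta'(\rho)|}.$$
The Cauchy--Schwarz inequality and $({\rm H}_\theta)$ show that $\sum|c_\gamma|$
converges. They also give the stated bound, since $V(\gamma)\gg Y$ for
$|\gamma|\le Y/2$ and
$\sum_{\gamma>Y/2}\gamma^{-2k-11/2}|\zeta'(\rho)|^{-2}\ll Y^{\theta-2k-9/2}$.

The difference of the two sides of the identity is entire. Its product with $\Xi$ has
finite order, so it has finite order itself. As $F(z)\ll_\la\|F\|\la^{|y|}$,
(\ref{Xitype}) shows that this difference is bounded for $|y|\ge2$ and tends to $0$ along
the imaginary axis. By the Phragm\'en--Lindel\"of principle it is bounded everywhere,
and so it vanishes.
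\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $F$ be as in Lemma \ref{lagrange}. For $|y|=2$ we have
$|z-\gamma|\gg|\gamma|/(1+|t|)$. So the lemma and (\ref{Kzero}) give
$$F(t\pm2i)\ll W(1+|t|)^Ce^{V(t)}.$$
In the strip $|y|\le2$ the function $\log|F|$ is subharmonic and bounded above. The
Poisson kernel of the strip decays exponentially, and $C\log(1+|t|)+V(t)$ is Lipschitz
uniformly in $Y$. Hence the same bound holds for $F(t)$ on the real line. Put
$T_1=e^{C_1\la}$ with a fixed $C_1$, so that $\log T_1=o(Y)$. By (\ref{Ureal}),
$$\int_{|t|\le T_1}|F(t)|^2dt\ll W^2\big(e^Y+T_1^{2C+1}\big)\ll W^2e^Y .$$

For the higher frequencies we go back to (\ref{weil}). The sum over prime powers is
$O(\la)$, and $|F(\pm i/2)|^2\le\la\|F\|^2$. Therefore
$${1\over2\pi}\int_\RR|F(t)|^2\log(2+|t|)\,dt\le Q(F)+O(\la)\,\|F\|^2 .$$
If $C_1$ is large enough, the range $|t|>T_1$ thus contributes at most
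$Q(F)+{1\over2}\|F\|^2$ to $\|F\|^2$. Altogether
$$\|F\|^2\ll Y^{\theta-2k-9/2}e^Y\,Q(F).$$
Among the functions with the parity of $k$, vanishing to order $k$ at $0$ amounts to
$[k/2]$ linear conditions. The min-max principle gives the first assertion. The second
was proved in Note \ref{multiple}.
\end{proof}

As $\theta<2$, Theorems \ref{upper} and \ref{lower} show that
$\mu_{k+1}/\mu_k\to\infty$. In particular, for large $\la$, $\mu_0$ is the lowest
eigenvalue and is simple. As in \cite{ACL}, such a gap forces the ground state to be
close to the test function. This is where our last proof starts.

\begin{proof}[Proof of Theorem \ref{zeros}]
Let $F=e^{-Y/2}F_P$ with $k=0$ and $P=1$. Let $\Psi$ be the orthogonal projection of $F$
on the eigenspace of $\mu_0$. Both are real on the real line. Taking $\eps$ small in
Theorem \ref{energy}, we have
$$\|F-\Psi\|^2\le Q(F)/\mu_2\ll Y^{\theta-4}L^{2\eps}\ll Y^{-2}.$$
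Evaluation at a point with $|y|\le1$ has norm at most $\la$ on $\cP_\la$. So by
\ref{trial}, $\Psi$ tends to $\Xi$ in $L^2(\RR)$ and locally uniformly in this strip. By
Hurwitz's theorem $\Psi$ has exactly one zero $x=\gamma(\la)$ near $\gamma$. It is real
and it tends to $\gamma$.

The function $\Psi_1(z)=\Psi(z)/(z-x)$ is in the domain of $Q$. Testing the eigenvalue
equation against it gives
$$(\gamma-x)\,\Psi_1(\gamma)^2+\sum_{\gamma'\ne\gamma}{\Psi(\gamma')^2\over\gamma'-x}
={\mu_0\over2\pi}\int_\RR{\Psi(t)^2\over t-x}\,dt .$$
Here $\Psi_1(\gamma)\to\Xi'(\gamma)\ne0$, and the integral tends to
$\int\Xi(t)^2dt/(t-\gamma)$. Moreover $\sum\Psi(\gamma')^2=Q(\Psi)=O(\mu_0)$. It follows
that $x-\gamma=O(\mu_0)$, and hence that $\Psi(\gamma)=O(\mu_0)$.

This last estimate holds at every fixed ordinate. So for any large fixed $T$ the terms
with $|\gamma'|\le T$ contribute $O_T(\mu_0^2)$ to the sum above, while the others
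contribute $O(\mu_0/T)$. The sum is therefore $o(\mu_0)$, and the value of the limit
follows.

Finally $\Xi(t)=\int_\RR\Phi(u)e^{itu}du$, where $\Phi$ is positive, even, and strictly
decreasing on $[0,\infty)$ (Wintner \cite{Win}). The convolution $\Phi*\Phi$ has the same
three properties, so
$${1\over2\pi}\int_\RR{\Xi(t)^2\over\gamma-t}\,dt
=\int_0^\infty(\Phi*\Phi)(u)\sin(\gamma u)\,du>0 .$$
This proves that the limit is positive.
\end{proof}

For the first zero a rough evaluation of the limit gives $1.2\cdot10^4$. At $\la^2=250$
the computation of \cite{ACL} finds $\mu_0\approx1.1\cdot10^{-1346}$ and $1341$ correct
decimals for this zero, in agreement with Theorem \ref{zeros}.

Our results do not say whether $\mu_k/\delta_{2k+4}$ stays bounded. The proofs suggest
that this ratio is governed by the typical size, rather than the mean size, of
$\sum|\zeta'(\rho)|^{-2}$ over a unit interval. By analogy with Harper's work \cite{Har}
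on $\int|\zeta|^2$ over such intervals, one may guess that it grows like
$\sqrt{\log\log\la}$. We have no proof of this.

\end{document}
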